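# Unfolding nearly flat convex caps in one sweep

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Rourke proved that a convex cap whose faces are triangles with angles at most $\pi/2-\alpha$ has a non-overlapping edge-unfolding, provided its face normals lie within about $0.36\sqrt\alpha$ of the vertical. We give a short, self-contained proof. It also yields a stronger theorem: the flatness bound becomes the constant $18^\circ$, right angles are allowed, and the cuts are found in linear time.

## 1. Introduction

Let $D$ be a convex polygon in the plane $z=0$. A *convex cap* $C$ over $D$ is the graph of a concave piecewise linear function on $D$ that vanishes on the *rim* $\partial D$. The cap is divided edge-to-edge into flat convex polygons, its *faces*. Adjacent faces may be coplanar. Vertices and edges not contained in the rim are *interior*.

The cap has a *net* if it can be cut along edges into a closed disc that maps injectively into the plane, continuously and isometrically on each face. The image is then a simple polygon.

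**Previous results.** The following was conjectured by Lubiw and O'Rourke [3] and proved by O'Rourke [5].

> If all faces of $C$ are triangles with angles at most $\pi/2-\alpha$, where $\alpha>0$, and all face normals are within $\sqrt{2\alpha/(4\pi+3)}\approx0.36\sqrt\alpha$ of the vertical, then $C$ has a net. For a cap with $n$ vertices, the cuts can be found in time $O(n^2)$.

In [6] he showed that the base $D$ can be added to the net. I know of no other proof of these results and no improvement of the bound. We prove the following.

**Theorem.** *Let $C$ be a convex cap with $n$ vertices. Suppose that every face angle at an interior vertex is at most $\pi/2$, and that every face normal is within $\Phi=\pi/10$ of the vertical. Then $C$ has a net, whose cuts can be found in time $O(n)$. If $C\ne D$, the closed polyhedron $C\cup D$ also has a net.*

Every triangle has an angle of at least $\pi/3$, so $\alpha\le\pi/6$ and $0.36\sqrt\alpha<0.27<\pi/10$. The theorem therefore contains O'Rourke's, including his constant.

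**What is new.** The proof in [5] chooses the cuts in the projection of the cap, in four quadrants, and estimates how lifting distorts them. It then proves a non-crossing theorem for radially monotone paths and extends it to trees. Finally it enlarges the cap to an unbounded surface, triangulates the extension acutely, and partitions the result into strips.

We replace these steps by two ideas.

1. We choose the cuts *while unfolding*, in one sweep from west to east. The bisector of the two sides of each cut is kept within $45^\circ$ of east. No acuteness gap is needed to absorb distortion.
2. We prove injectivity with two disjoint cones. Walking north on the cap moves the image within $45^\circ$ of north, even across cuts. We can also walk west, without crossing cuts, so that the image moves at less than $45^\circ$ from west. Displacements of these two kinds cannot cancel.

**Borrowed ideas.** That a right-angled wedge contains an edge of a non-obtuse triangulation is used in [1, 3, 4]. The bisector of a cut is suggested by O'Rourke's medial path [4]. The curvature bound and the comparison of rim angles in Section 2 appear in [5]. Cut trees that are monotone in one direction are used by Ghomi [2]. Lemma 3 is a relative of the arm lemma of Sert and Zamora [7], whose proof of Ghomi's theorem also uses a leftward motion in the cut surface.

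## 2. Preliminaries

**Curvature.** At an interior vertex $v$, let $\omega_v$ be $2\pi$ minus the sum of the face angles, and put $\Omega=\sum\omega_v$. It is classical that $\omega_v$ is the area of the spherical convex hull of the face normals at $v$, and that these hulls have disjoint interiors. They all lie in a spherical disc of radius $\Phi$, so
$$\omega_v\ge0,\qquad \Omega\le2\pi(1-\cos\Phi)\le\pi\Phi^2<\pi/10. \tag{1}$$

At a rim vertex $v$, let $\psi_v$ be the sum of the face angles of $C$, and let $\psi'_v$ be the angle of $D$. Then
$$\psi'_v\le\psi_v\le\pi,\qquad \sum_v(\psi_v-\psi'_v)=\Omega. \tag{2}$$
This is trivial if $C=D$. Otherwise, the first inequality is the triangle inequality for angles. For the second, $C$ and its mirror image in $z=0$ form a convex polyhedron with total angle $2\psi_v$ at $v$. This also shows that $\psi_v<\pi$ at every corner of $D$. The identity holds because each face has the same angle sum as its projection.

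**Compass directions.** Call $+x$ *east* and $+y$ *north*, and view the cap from above. Pick a side of $D$, directed counterclockwise. Let $2\varepsilon\le\pi/2$ be the least nonzero angle between its line and the line of a projected edge. Rotate about the $z$-axis so that this side has direction $\sigma=-\pi/2+\varepsilon\le-\pi/4$, measured from east.

Now $x$ is not constant on any edge, and we direct every edge eastward. The chosen side starts at the westernmost vertex $o$. Let $b$ be its first edge. The rim splits into a *south rim* and a *north rim*, both directed paths from $o$. Each interior edge has a *south face* and a *north face*.

A *slice* is a section of $C$ by a plane $x=t$. In a face $T$, the northward unit vector along slices is
$$s_T=(0,\cos\lambda_T,\sin\lambda_T),\qquad|\lambda_T|\le\Phi.$$
By concavity, $\lambda_T$ does not increase as we go north along a slice.

## 3. The sweep

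To *place* a face $T$ is to choose an orientation-preserving isometry $u_T:T\to\mathbb C$, together with a real number $\theta_T$ such that the image of $s_T$ has direction $\pi/2+\theta_T$. A vector $w$ in $T$ with positive $x$-component then has image direction
$$d_T(w)=\theta_T+\pi/2-\angle(w,s_T).$$
Directions are real numbers, not classes modulo $2\pi$.

For an edge $e$, write $d^+(e)$ and $d^-(e)$ for its directions in its north and south faces. A rim edge has only one of these, also written $d(e)$. The *opening* and *mean direction* of an interior edge are
$$\delta(e)=d^+(e)-d^-(e),\qquad m(e)=\tfrac12\big(d^+(e)+d^-(e)\big).$$
To *glue* a face to a placed neighbour along $e$ is to place it so that the two maps agree on $e$ and $\delta(e)=0$.

Visit the vertices from west to east. Let $e_1,\dots,e_k$ be the edges leaving the current vertex $v$, listed from south to north. The faces between them are exactly those whose westernmost vertex is $v$, and we place them now. The two *flanking* faces are the south face of $e_1$ and the north face of $e_k$. When they exist, they have an edge entering $v$, so they are already placed.

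- If $v=o$, identify the plane $z=0$ with $\mathbb C$. Place the face containing $b$ so that $b$ stays fixed and $d(b)=\sigma$. Glue on the others in turn.
- If $v$ is another rim vertex with an outgoing edge, there is one flanking face. Starting from it, glue on the new faces in turn.
- If $v$ is interior, choose an index $j$ and call $e_j$ the *slit* of $v$. Glue on the new faces in turn, working from both flanking faces toward $e_j$.

Every interior edge ends up either glued or a slit. Following slits from an interior vertex gives its *slit path*, which runs east and ends on reaching the rim. We specify the choice of $j$ in Lemma 2. Until then it is arbitrary.

### Angles around a vertex

Let $\delta_v$ be the sum of the openings of the interior edges entering $v$. Turn a ray counterclockwise about $v$ on the cap, starting from an outgoing edge. The direction of its image grows by the angle swept, and drops by $\delta(f)$ whenever the ray crosses an entering edge $f$.

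For an interior vertex with slit $e$, a full turn gives $d^+(e)+(2\pi-\omega_v)-\delta_v=d^-(e)+2\pi$. That is,
$$\delta(e)=\omega_v+\delta_v. \tag{3}$$
By induction, *$\delta(e)$ is the total curvature of the vertices whose slit paths use $e$.* In particular $0\le\delta(e)\le\Omega$.

Now let $v\neq o$ be a vertex of the south rim with outgoing rim edge $e$. Turning from $e$ to the entering rim edge $e'$ gives
$$d(e)+\psi_v-\delta_v=d(e')+\pi. \tag{4}$$
If we stop instead at any entering edge $f$, we get $d(e)+\psi_v\ge d^+(f)+\pi$. The north rim is symmetric. Since $\psi_v\le\pi$, for each rim edge $e$ and each edge $f$ entering its tail we have
$$d(e)\ge d^+(f)\ \text{ on the south rim},\qquad d(e)\le d^-(f)\ \text{ on the north rim}. \tag{5}$$

### Faces turn only a little

**Lemma 1.** *For any choice of slits, $|\theta_T|<\pi/5$ for every face $T$.*

*Proof.* Take a slice through the interior of $T$ that misses all vertices. Going north, it starts on a rim edge $f_0$ and passes through faces $T_1,\dots,T_r=T$. Let $f_j$ be the edge between $T_j$ and $T_{j+1}$. Write $s_j,\lambda_j$ for $s_{T_j},\lambda_{T_j}$. Regard the plane $z=0$ as a face $T_0$, with $s_0=(0,1,0)$ and $\lambda_0=0$.

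In the plane $z=0$, the edge $f_0$ has direction $\pi/2-\angle(f_0,s_0)$, and the rim turns by $\pi-\psi'_v$ at $v$. Comparing with (4) along the south rim from $b$ to $f_0$ gives
$$d(f_0)=\pi/2-\angle(f_0,s_0)+\sum_v\delta_v-\sum_v(\psi_v-\psi'_v),$$
where $v$ runs over the rim vertices between $b$ and $f_0$. Applying the definitions of $d$ and $\delta$ at each edge of the slice, we get
$$\theta_T=\Big[\sum_v\delta_v+\sum_{j=1}^{r-1}\delta(f_j)\Big]-\Big[\sum_v(\psi_v-\psi'_v)\Big]+\sum_{j=0}^{r-1}\big(\angle(f_j,s_{j+1})-\angle(f_j,s_j)\big).$$

A slit path crosses the slice at most once, and not at all if it ends west of the slice. So the first bracket counts each curvature at most once and lies in $[0,\Omega]$. The second bracket lies in $[0,\Omega]$ by (2).

For the last sum, let $w$ be the unit vector along $f_j$. For $\lambda$ between $\lambda_j$ and $\lambda_{j+1}$, put $s=(0,\cos\lambda,\sin\lambda)$ and $a(\lambda)=\angle(w,s)$. Differentiating $\cos a=w\cdot s$ gives
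$$a'(\lambda)=\frac{(w\times s)_x}{|w\times s|}.$$
The vector $w\times s$ is a nonnegative combination of $w\times s_j$ and $w\times s_{j+1}$, which are upward normals of $T_j$ and $T_{j+1}$. It is therefore within $\Phi$ of the vertical, and $|a'|\le\sin\Phi$.

Since $\lambda_0=0$ and $\Phi\ge\lambda_1\ge\dots\ge\lambda_r\ge-\Phi$, we have $\sum|\lambda_{j+1}-\lambda_j|\le3\Phi$. Hence
$$|\theta_T|\le\Omega+3\Phi\sin\Phi<\pi/10+\pi/10.\qquad\square$$

### Choosing the slits

This is the only place where the hypothesis on face angles is used.

**Lemma 2.** *At each interior vertex, whatever the earlier choices, the slit $e$ can be chosen so that $|m(e)|\le\pi/4$.*

*Proof.* Let $m_j$ be the mean direction that $e_j$ gets if it is chosen. Replacing $j$ by $j+1$ increases both directions of the slit by the face angle between $e_j$ and $e_{j+1}$. So $0<m_{j+1}-m_j\le\pi/2$.

Suppose we choose $e_1$ and finish the sweep arbitrarily. The south face $T$ of $e_1$ has an edge entering $v$, so its angle at $v$ contains the southward vector $-s_T$. That angle is at most $\pi/2$, so $\angle(e_1,s_T)\ge\pi/2$ and $d^-(e_1)\le\theta_T$. By Lemma 1 and (1),
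$$m_1=d^-(e_1)+\delta(e_1)/2<\pi/5+\pi/20=\pi/4.$$
Symmetrically, $m_k>-\pi/4$. The first $j$ with $m_j\ge-\pi/4$ therefore has $m_j\le\pi/4$. $\square$

From now on the slits are chosen in this way.

## 4. There is no overlap

We use two convex cones in $\mathbb C$, a closed one pointing north and an open one pointing east:
$$N=\{X+iY:|X|\le Y\},\qquad E=\{X+iY:|Y|<X\}.$$
The cone $E$ is disjoint from $N\cup(-N)$.

Call a slit a *cut* if its opening is positive. By Lemma 2,
$$d^+(e)>-\pi/4\quad\text{and}\quad d^-(e)<\pi/4\qquad\text{for every cut }e. \tag{6}$$
For a point $p$ of an interior edge $e$, the *gap* $g_e(p)$ is the image of $p$ in the north face minus its image in the south face.

**Lemma 3.** *All gaps lie in $N$. On a cut, the gap is nonzero except possibly at the tail. On any other interior edge it is zero.*

*Proof.* Glued edges have no gap. Let $e$ be the slit of $v$. Going around $v$ shows that $g_e(v)=\sum_f g_f(v)$, summed over the edges $f$ entering $v$. At the point $p$ of $e$ at distance $\ell$ from $v$,
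$$g_e(p)-g_e(v)=\ell\big(\exp(id^+(e))-\exp(id^-(e))\big)=2\ell\sin\frac{\delta(e)}2\cdot i\exp(im(e)).$$
This vector lies in $N$ by Lemma 2, and has positive imaginary part if $\ell>0$ and $\delta(e)>0$. If $\delta(e)=0$, then no cut enters $v$, by (3). All three claims follow by induction from west to east. $\square$

The slits form a forest that spans the interior vertices, each tree meeting the rim once. By (3), a cut ending at an interior vertex is followed by another cut. So the cuts also form a forest in which each tree meets the rim once.

Cutting $C$ along the cuts therefore gives a closed disc $S$. By Lemma 3, the maps $u_T$ combine to a continuous map $u:S\to\mathbb C$. We must show that $u$ is injective.

Call a rim edge *steep* if it is on the north rim with $d\ge\pi/4$, or on the south rim with $d\le-\pi/4$. For example, $b$ is steep. By (5) and (6), a rim edge entering the tail of a steep edge is itself steep, and no cut enters that tail. So the steep edges form an unbroken path $\Gamma$ in $S$, consisting of an initial part of each rim.

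For each value $t$ of $x$ on $S$, put
$$S_t=\{p\in S:x(p)\ge t\},\qquad W_t=\{p\in S:x(p)=t\}\cup(\Gamma\cap S_t).$$
Think of $W_t$ as the western border of $S_t$.

**Lemma 4 (walking north).** *If $p,r\in W_t$ are distinct, then $u(p)-u(r)$ is a nonzero element of $N\cup(-N)$.*

*Proof.* Traverse $W_t$ by going west along its part of the south rim, north along the slice, and east along its part of the north rim. Either rim part may be empty.

By Lemma 1, steep edges have $\pi/4\le|d|<3\pi/4$. So along the rim parts the image moves in directions belonging to $N$. Along the slice in a face $T$, it moves in direction $\pi/2+\theta_T$, which also belongs to $N$.

Where the slice crosses a cut, the image jumps by a gap. At a vertex entered by $c$ cuts, $S$ has $c+1$ copies of the vertex, and we visit them all by crossing these cuts from south to north. By Lemma 3, every such jump lies in $N\setminus\{0\}$. The lemma follows because $N\setminus\{0\}$ is closed under addition. $\square$

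**Lemma 5 (walking west).** *For every $q\in S_t\setminus W_t$ there is $r\in W_t$ with $u(q)-u(r)\in E$.*

*Proof.* We first find one *step*: a point $q'\in S_t$ with $x(q')<x(q)$ and $u(q)-u(q')\in E$.

Since $q\ne o$, some short segment in $S$ arrives at $q$ with $x$ increasing. Rotate it about $q$ within $S$, keeping $x$ increasing along it. The direction $d$ of its image varies continuously, because uncut edges have opening zero. When we swing its starting point southward as far as possible, one of three things stops us.

- The segment approaches the slice through $q$ in a face $T$. Then $d$ tends to $\theta_T+\pi/2>-\pi/4$.
- It reaches the north side of a cut. Then $d>-\pi/4$ by (6).
- It reaches an edge of the south rim. That edge is not steep, since $q\notin\Gamma$, so $d>-\pi/4$.

Thus $d$ takes a value greater than $-\pi/4$. Swinging northward shows in the same way that it takes a value less than $\pi/4$. By continuity it takes a value in $(-\pi/4,\pi/4)$. As $x(q)>t$, a short segment in this direction gives the step.

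Now consider the points $r\in S_t$ for which $u(q')-u(r)$ lies in the closure $\overline E$. They form a compact set containing $q'$. Choose one with least $x$. Then $r\in W_t$, since otherwise a step from $r$ would decrease $x$ within the set. Finally, $u(q)-u(r)\in E+\overline E=E$. $\square$

**Proof that $u$ is injective.** Suppose $u(p)=u(q)$ with $p\neq q$, where $t=x(p)\le x(q)$. Then $p\in W_t$, so $q\notin W_t$ by Lemma 4. Lemma 5 gives $r\in W_t$ with
$$u(p)-u(r)=u(q)-u(r)\in E.$$
But $u(p)-u(r)\in N\cup(-N)$, by Lemma 4 if $r\ne p$ and trivially if $r=p$. This is a contradiction, so $u(S)$ is a net of $C$. $\square$

## 5. Running time and the base

**Running time.** We count operations on real numbers and angles at unit cost. The cap has $O(n)$ edges, and one pass over them finds $\varepsilon$. The step at $v$ needs only the flanking faces, whose westernmost vertices have directed paths to $v$. So the vertices may be visited in any topological order of the directed edge graph, and such an order is found in linear time. Computing the numbers $m_j$ takes time proportional to the degree of $v$, and each face is placed once. The total is $O(n)$.

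**The base.** Let $L$ be the directed line through $b=u(b)$. The polygon $D$ lies to its left.

Traverse $\Gamma$ from its north end to its south end. The directions of its image lie in $[-3\pi/4,-\pi/4]$, and they do not decrease, because $\psi_v\le\pi$. So $u(\Gamma)$ lies weakly to the left of $L$, and meets $L$ only in its maximal straight part $I$ containing $b$. Since $\psi_v<\pi$ at the corners of $D$, this part comes from a single side of $D$, and $u$ fixes it pointwise.

For $t=x(o)$ we have $W_t=\Gamma$, so Lemma 5 gives $u(S\setminus\Gamma)\subset u(\Gamma)+E$. Every vector of $E$ points strictly to the left of $L$, because $-\pi/2<\sigma\le-\pi/4$. Hence $u(S)$ lies weakly to the left of $L$ and meets it exactly in $I$.

Unfold the base about $L$. Its image lies weakly to the right of $L$ and meets $u(S)$ exactly in $I$, along which we leave it attached. The union is a net of $C\cup D$. This completes the proof of the theorem. $\square$
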